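\documentclass[aps,prl,twocolumn,amsfonts,amssymb,amsmath]{revtex4-2}
\usepackage{hyperref}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cH}{\mathcal{H}^{(+)}}

\begin{document}

\title{Compton form factors from finite Ioffe time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compton form factors are the quantities through which experiments see the three-dimensional structure of the proton. They were recently written, at leading order, as integrals of generalized Ioffe-time distributions over an infinite range of Ioffe time, of which lattice QCD supplies only a part. We extend this relation to any order in the strong coupling and determine how accurately finite data fix the form factor. Polynomiality doubles the exponent of convergence. With moments up to order $n$, every method that works at a single skewness has a worst-case error of at least order $n^{-s}$, where $s$ measures how fast the double distribution vanishes at a corner of its support. We construct an estimator that combines different skewnesses and has error $n^{-2s}$ up to logarithms. We obtain the corresponding law for noisy data on a finite Ioffe-time window and prove that it is optimal.
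\end{abstract}

\maketitle

\section{Introduction}

Deeply virtual Compton scattering (DVCS) is the main probe of generalized parton distributions (GPDs)~\cite{Muller,Ji,Rad96} at Jefferson Lab and at the future Electron Ion Collider. Experiments measure Compton form factors (CFFs), which are convolutions of GPDs with perturbative coefficient functions. Predicting CFFs from lattice Quantum Chromodynamics (QCD) with a controlled error would therefore provide a direct test of our understanding of the proton.

Lattice calculations give access to Ioffe-time distributions~\cite{BGM} and to their off-forward extensions, the generalized Ioffe-time distributions (GITDs)~\cite{Rad19,HadStruc}. Recently, Edwards \emph{et al.}~\cite{Edwards} expressed the CFF at skewness $\xi$ as an integral of the GITD over the Ioffe time $\nu$ at the same $\xi$, and obtained the first CFF from lattice data. Their relation has two limitations. It holds at leading order, while the nonsinglet coefficient function is known at one~\cite{JiOs}, two~\cite{BMMS} and three loops~\cite{CJS}. It also requires arbitrarily large $\nu$, which Ref.~\cite{Edwards} supplies by Gaussian process regression, leaving rigorous control of the extrapolation open.

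Other relations between CFFs and lattice observables follow from dispersion relations~\cite{DI,DMMM} and from the dual parametrization~\cite{PS}. They express moments of the imaginary part of a CFF as infinite sums of generalized form factors~\cite{KMP,SS}. The convergence of moment expansions of GPDs was examined in Ref.~\cite{ZJ}. To our knowledge, the best accuracy attainable for a CFF from finite lattice information has not been determined.

In this work, we first show that all radiative corrections multiply the Ioffe-time integrand by a single function of $\xi\nu$. We then determine the optimal accuracy with which finite data fix the CFF, at any loop order. It cannot be reached at a single skewness, however the integral of Ref.~\cite{Edwards} is extrapolated.

The reason is geometric. The singular point $x=\xi$ lies in the interior of the support of a GPD. For the double distribution, the lines $x=\xi$ for all $\xi$ meet at a corner of the support. It is a classical fact that polynomials of degree $n$ resolve distances $1/n$ inside an interval, but $1/n^2$ at its ends~\cite{Timan}. Polynomiality makes this finer resolution available to the CFF.

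Our proofs use standard tools of approximation theory~\cite{Timan,Szego,Ransford} and the worst-case viewpoint of optimal recovery~\cite{MR,BDM}. Chebyshev expansions of smearing kernels are familiar from lattice studies of spectral functions~\cite{BHI}.

\section{Ioffe-time and double distributions}

We follow the conventions of Ref.~\cite{Edwards}, consider the flavor-nonsinglet GPD $H$, and suppress the momentum transfer $t$ and the scale $\mu$. Only the part of $H$ that is odd in $x$ enters the CFF, and $H$ denotes that part below. Its double distribution (DD) $h(\beta,\alpha)$ is real, odd in $\beta$, even in $\alpha$, and supported in the rhombus $|\alpha|+|\beta|\le1$~\cite{Rad99}. Writing $\int h$ for $\int d\beta\,d\alpha\,h$, we have
\begin{align}
H(x,\xi)&=\int h\,\delta(x-\beta-\xi\alpha)\,,\\
i\cH(\nu,\bar\nu)&=\int h\,e^{i\beta\nu+i\alpha\bar\nu}\,,
\end{align}
where $\bar\nu=\xi\nu$. The $D$-term~\cite{PW} is treated separately.

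We use coordinates centered at the corner $(0,1)$,
\begin{equation}
r=1-\alpha\in[0,2]\,,\qquad y=\beta/r\in[-1,1]\,,
\end{equation}
in which $x-\xi=r(y-\xi)$. We call a DD \emph{admissible} if, for given $M,s>0$,
\begin{equation}
\int_{r\le\rho}|h|\le M\rho^{1+s}\quad\text{for all }\rho>0\,.
\label{env}
\end{equation}
This condition restricts only the size of $h$ and requires no smoothness. By symmetry it implies $\int|h|\le2M$. For example, Radyushkin's ansatz~\cite{Rad99} with profile exponent $b$ and Regge behavior $|\beta|^{-a}$, $a<1$, is bounded by a multiple of $|\beta|^{-a}r^b$ near the corner. It is thus admissible with $s=1+b-a$.

The symbol $\lesssim$ denotes an inequality up to a constant factor, and $\asymp$ denotes such inequalities in both directions. The constants may depend on $s$, on the coefficient function, on the observable and on the available range of skewness. They do not depend on $h$, on $M$, or on the order, Ioffe-time range and precision of the data.

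\section{Compton form factors beyond leading order}

At leading twist the CFF is
\begin{equation}
\fH(\xi)=-\frac1\xi\int_{-1}^1dx\,\mathcal C(1-x/\xi)\,H(x,\xi)\,,
\label{cff}
\end{equation}
with $\xi\to\xi-i0$ and $\mathcal C(2-w)=-\mathcal C(w)$. At leading order $\mathcal C(w)=1/w-1/(2-w)$.

We work at any fixed order and take three standard properties of $\mathcal C$ as input. First, it is analytic off the cuts $w\le0$ and $w\ge2$, and continues across them into a sector. Second, it is $O(|w|^{-1/2})$ at infinity in this domain, which is weaker than the usual $1/w$ times logarithms. Third, for $w\to0$ in this domain,
\begin{equation}
w\,\mathcal C(w)=[\kappa_0+o(1)]\ln^p(1/|w|)\,,\qquad\kappa_0\ne0\,.
\label{thr}
\end{equation}
Here $p$ is twice the number of loops~\cite{Schoen}. Through three loops, $\mathcal C$ is built from harmonic polylogarithms of $w/2$ with indices 0 and 1~\cite{CJS}. At one loop, all three properties are evident from eq.~\eqref{C1} below.

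Define
\begin{equation}
\kappa(\sigma)=\frac1{2\pi i}\int_{-\sigma-i0}^{-\sigma+i0}dw\,\mathcal C(w)\,,
\label{kappa}
\end{equation}
where the path passes between the cuts. Wrapping the Cauchy integral for $\mathcal C$ around the cuts and integrating by parts gives $\mathcal C(w)=C(w)-C(2-w)$, with
\begin{equation}
C(w)=\int_0^\infty d\sigma\,\frac{\kappa(\sigma)}{(\sigma+w)^2}\,.
\label{disp}
\end{equation}
The function $\kappa$ is analytic in a sector around the positive axis. For small $\sigma$ we may take the path in eq.~\eqref{kappa} to be the circle $|w|=|\sigma|$. For large $\sigma$ we have $\kappa'=O(|\sigma|^{-1/2})$. Hence
\begin{equation}
|\kappa(\sigma)|\lesssim\Lambda(|\sigma|)+|\sigma|^{1/2},\quad
\Lambda(\sigma)\equiv\ln^p(2+1/\sigma)\,,
\label{kb}
\end{equation}
and $\kappa(\sigma)/\Lambda(\sigma)\to\kappa_0$ as $\sigma\to0^+$.

For $w>0$, eq.~\eqref{disp} reads $C(w)=\int_0^\infty d\lambda\,k(\lambda)e^{-\lambda w}$, where
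\begin{equation}
k(\lambda)=\lambda\int_0^\infty d\sigma\,e^{-\lambda\sigma}\kappa(\sigma)\,.
\label{k}
\end{equation}
Rotating the $\sigma$ contour extends $k$ to $|\arg\lambda|\le\pi/2$, with $|k|\lesssim|\lambda|^{-1/2}+\ln^p(2+|\lambda|)$. We may therefore rotate the $\lambda$ contour as well, and find $C(w)=i\int_0^\infty d\lambda\,k(i\lambda)e^{-i\lambda w}$ for ${\rm Im}\,w<0$. The terms $C(w)$ and $-C(2-w)$ contribute equally to eq.~\eqref{cff}. Setting $w=(\xi-x-i0)/\xi$ and $\lambda=\xi\nu$, we obtain
\begin{equation}
\fH(\xi)=2\int_0^\infty d\nu\,k(i\xi\nu)\,e^{-i(\xi-i0)\nu}\,\cH(\nu,\xi\nu)\,.
\label{all}
\end{equation}
At leading order $\kappa=k=1$, and we recover the relation of Ref.~\cite{Edwards}. Only the oddness of $H$ was used, so eq.~\eqref{all} also holds when the $D$-term is included.

At one loop, with $a_s=\alpha_s/4\pi$ and $L=\ln(Q^2/\mu^2)$, the $\overline{\rm MS}$ coefficient function is~\cite{JiOs,BMMS}
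\begin{multline}
C(w)=\frac1w+a_sC_F\bigg[\frac{\ln^2\frac w2-9}{w}+\frac{3\ln\frac w2}{w-2}\\
+\frac{3+2\ln\frac w2}{w}\,L\bigg]\,.
\label{C1}
\end{multline}
Expanding $\int_0^\infty d\sigma\,\sigma^\eta/(\sigma+w)^2=w^{\eta-1}\pi\eta/\sin\pi\eta$ in $\eta$, and integrating the $\ln(1+\sigma/2)$ term by parts, one verifies that eq.~\eqref{disp} holds with
\begin{multline}
\kappa(\sigma)=1+a_sC_F\Big[\ln^2\tfrac\sigma2-\tfrac{\pi^2}3-9+3\ln(1+\tfrac\sigma2)\\
+(3+2\ln\tfrac\sigma2)L\Big]\,.
\end{multline}
With $l=\ln2\lambda+\gamma_E$ and the exponential integral $E_1$, this gives
\begin{multline}
k(\lambda)=1+a_sC_F\Big[l^2-\tfrac{\pi^2}6-9+3e^{2\lambda}E_1(2\lambda)\\
+(3-2l)L\Big]\,.
\end{multline}
The kernel grows like $\ln^2\nu$, so radiative corrections increase the weight of the region that the lattice does not reach.

\section{Compton form factors from finite data}

We consider two kinds of lattice input.

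\emph{Moment data} are the exact Taylor coefficients of $\cH(\nu,\bar\nu)$ through order $n$. Equivalently, they are the generalized form factors, or the moments $\int h\,\beta^j\alpha^l$ with $j+l\le n$. In this case we set $N=0$.

\emph{Window data} are the values of $\cH(\nu,\xi'\nu)$ for $0\le\nu\le N$ and $|\xi'|\le\xi_0$, with errors of at most $\varepsilon M$. Here $N\ge1$ and $0<\xi_0<1$. Perturbative matching preserves this window, because it involves only smaller $\nu$ at the same skewness~\cite{Rad19,HadStruc}. We define the effective order $n$ by
\begin{equation}
(e+n/N)^{-n}=\varepsilon\,.
\label{n}
\end{equation}
We assume $\varepsilon\le(2+N)^{-K}$, where $K$ is a sufficiently large constant.

In both cases, the distance that the data resolve at the corner will turn out to be
\begin{equation}
\delta=\frac1{n(n+N)}\,.
\end{equation}

For an observable $O$ linear in $h$, let $\Delta O$ be the supremum of $|O|$ over admissible DDs whose data vanish within errors. Half the difference of two admissible fits to the same data is such a DD. Hence \emph{any} admissible fit determines $O$ to within $2\Delta O$. Conversely, $h$ and $-h$ fit vanishing data equally well, so no method can guarantee an error below $\Delta O$~\cite{MR}.

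The CFF $\fH(\zeta)=-(2/\zeta)\int h\,C(r-\beta/\zeta)$ is analytic off $[-1,1]$. For a weight $\Phi$ analytic near this interval, we define the smeared CFF
\begin{equation}
\fH[\Phi]=\oint\frac{d\zeta}{2\pi i}\,\fH(\zeta)\Phi(\zeta)
=\frac1\pi\int_{-1}^1dy\,\Phi(y)\,{\rm Im}\,\fH(y)\,.
\end{equation}
The choice $\Phi=y^j$ gives the Mellin moments of ${\rm Im}\,\fH$. The choice $\Phi=1/(\xi-i\eta-y)$ gives $\fH(\xi-i\eta)$, which is the full complex CFF averaged over a Lorentzian bin of width $\eta$.

Our main results, valid for large $n$, are the following.

(i) For every weight $\Phi$ that is not even, at any loop order,
\begin{equation}
\Delta\fH[\Phi]\asymp M\delta^s\ln^p(1/\delta)\,.
\label{A}
\end{equation}

(ii) Let $0<\xi<1$. Require in addition that the CFF continue analytically from below to a disc $|\zeta-\xi|\le d$, with $d<\frac12\min(\xi,1-\xi)$, and be bounded there by a fixed multiple of $M$. This is a condition on the measured amplitude, and the GPD may still be non-analytic at $x=\xi$. Then the unsmeared CFF obeys
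\begin{equation}
\ln^p(1/\delta)\lesssim\frac{\Delta\fH(\xi)}{M\delta^s}\lesssim\ln^{p+5+2s}(1/\delta)\,.
\label{B}
\end{equation}

(iii) Take the same class as in (ii), but use only the data on the ray $\bar\nu=\xi\nu$, as in eq.~\eqref{all}. Then, already at leading order,
\begin{equation}
\Delta_{\rm ray}\fH(\xi)\gtrsim M(n+N)^{-s}\,.
\label{Cc}
\end{equation}

For moment data, and for a fixed window with increasing precision, polynomiality thus improves the error from $n^{-s}$ to $n^{-2s}$, up to logarithms.

We now construct the estimator for moment data and prove its error bound. Window data, the unsmeared CFF and the lower bounds are treated in the Supplementary Materials.

Let $\varrho=r+\sigma$. Equation~\eqref{disp} gives $\fH(\zeta)=2\int h\int d\sigma\,\kappa\,\partial_\sigma(\zeta\varrho-\beta)^{-1}$. Taking the residue in $\zeta$, we find $\fH[\Phi]=\int h\,G_\Phi$, with
\begin{equation}
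G_\Phi(\beta,r)=2\int_0^\infty d\sigma\,\kappa(\sigma)\,
\partial_\sigma\frac{\Phi(\beta/\varrho)}{\varrho}\,.
\label{G}
\end{equation}
Rescaling $\sigma$ by $r$ and using eq.~\eqref{kb} shows that
\begin{equation}
\int_0^\infty d\sigma\,|\kappa(\sigma)|\,\varrho^{-2}\lesssim\Lambda(r)/r\,.
\label{kint}
\end{equation}
The kernel $G_\Phi$ is therefore unbounded only at the corner. Summing eq.~\eqref{env} over dyadic shells in $r$ gives
\begin{equation}
|\fH[\Phi]|\lesssim M\max_{[-1,1]}\big(|\Phi|+|\Phi'|\big)\,.
\label{triv}
\end{equation}

We expand $\Phi=\sum_J\Phi_JT_J$ in Chebyshev polynomials. In each term we cut out the corner, replacing $G_{T_J}$ by
\begin{equation}
\Pi_J=2\int_0^\infty d\sigma\,\kappa(\sigma)\,
\partial_\sigma\frac{T_J(\beta/\varrho)\,W}{\varrho}\,,
\label{Pi}
\end{equation}
where $W=(1-R)^{J+1}$. Fix an integer $A>s+1$ and put $\delta_J=(J+1)^2\delta$. We will choose $R(r,\sigma)\in[0,1]$ such that, uniformly in $J$,
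\begin{equation}
R+\varrho\,|\partial_\sigma R|\lesssim(1+r/\delta_J)^{1-A}\,.
\label{R}
\end{equation}
We have $1-W\le(J+1)R$, $|\partial_\sigma W|\le(J+1)|\partial_\sigma R|$, $|T_J|\le1$ and $|T_J'|\le J^2$. Together with eq.~\eqref{kint}, these give
\begin{equation}
|G_{T_J}-\Pi_J|\lesssim(J+1)^3\,\frac{\Lambda(r)}r\,(1+r/\delta_J)^{1-A}.
\end{equation}
By eq.~\eqref{env}, the shell $2^{i-1}<r/\delta_J\le2^i$ contributes at most a constant times
\[
M(J+1)^3\delta_J^s\Lambda(\delta_J)\,(1+|i|)^p\,2^{is}(1+2^i)^{1-A}
\]
to $\int|h|\,|G_{T_J}-\Pi_J|$. The sum over all integers $i$ converges, because $0<s<A-1$. Hence
\begin{equation}
\Big|\fH[T_J]-\int h\,\Pi_J\Big|\lesssim M(J+1)^{3+2s}\delta^s\Lambda(\delta)\,.
\label{master}
\end{equation}

It remains to choose $R$ so that $\int h\,\Pi_J$ is fixed by the data. We use the Fej\'er kernel
\begin{equation}
f_m(u)=\frac{\sin^2m\theta}{m^2\sin^2\theta}\,,\qquad u=\sin^2\theta\,.
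\end{equation}
It is a polynomial of degree $m-1$ in $u$, with $f_m(0)=1$. Since $uf_m'+f_m=\sin2m\theta/(m\sin2\theta)$, on $[0,1]$ it satisfies
\begin{equation}
0\le f_m\le\min\Big(1,\frac1{m^2u}\Big)\,,\qquad|uf_m'|\le2\,.
\label{f}
\end{equation}
We set
\begin{equation}
R=f_m(u)^A,\quad u=\frac{r+\sigma}{2+\sigma}\,,\quad
m=1+\Big\lfloor\frac n{A(J+1)}\Big\rfloor.
\label{R1}
\end{equation}
Here $r/2\le u\le1$ and $\varrho|\partial_\sigma u|\le u$. Thus $R+\varrho|\partial_\sigma R|\le(1+2A)f_m^{A-1}$, and eq.~\eqref{R} holds with $\delta=n^{-2}$.

With this choice, $W$ is a polynomial in $r$ of degree at most $n$, and it is divisible by $\varrho^{J+1}$. All powers of $\varrho$ in the denominator of eq.~\eqref{Pi} cancel. The integrand becomes a polynomial in $\beta$ and $r$ whose coefficients are $O(\sigma^{-3/2})$ at large $\sigma$. Therefore $\Pi_J$ is a polynomial in $(\beta,\alpha)$ of degree less than $n$, and it vanishes for $A(J+1)>n$. The estimator
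\begin{equation}
\fH_n[\Phi]=\sum_J\Phi_J\,\Pi_J(-i\partial_\nu,-i\partial_{\bar\nu})\,
i\cH\Big|_{\nu=\bar\nu=0}
\label{est}
\end{equation}
is a finite linear combination of generalized form factors. By eq.~\eqref{master},
\begin{equation}
\big|\fH[\Phi]-\fH_n[\Phi]\big|\lesssim M\,\frac{\ln^pn}{n^{2s}}
\sum_J|\Phi_J|(J+1)^{3+2s}.
\end{equation}
The coefficients $\Phi_J$ of an analytic weight decay exponentially, so this proves the upper bound in eq.~\eqref{A} for moment data.

The $D$-term adds the constant $-2\int d\alpha\,D(\alpha)C(1-\alpha)$ to the CFF. This equals $\int h\,G_\Phi$ for $h=\delta(\beta)D(\alpha)$ and $\Phi=1$. Our upper bounds use only the support of $h$, eq.~\eqref{env}, and oddness under $(\beta,\alpha)\to(-\beta,-\alpha)$. They therefore apply to this subtraction constant as well, when $D$ obeys eq.~\eqref{env}.

\section{Conclusion}

We have extended the Ioffe-time representation of the Compton form factor to any fixed order in $\alpha_s$, and given its kernel in closed form at one loop. We have also shown that a finite range of Ioffe time suffices to determine the CFF with a bounded error. The optimal error is $[n(n+N)]^{-s}$ times logarithms. It is sharp up to constants for smeared CFFs, and up to a power of a logarithm at a fixed $\xi$. An analysis at a single skewness loses a factor $n^s$, again up to logarithms. This gives a quantitative reason to fit lattice data through double distributions, as was done in Refs.~\cite{HadStruc,Edwards}, since any fit within our class attains the optimal rate.

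These results concern the nonsinglet, leading-twist amplitude, and $M$ and $s$ are inputs. The rates are asymptotic, and we have not optimized the constants or analyzed lattice data. How much is gained at present lattice precision is a question for future numerical work.

\begin{thebibliography}{99}
\bibitem{Muller} D. M\"uller, D. Robaschik, B. Geyer, F.-M. Dittes, and J. Ho\v{r}ej\v{s}i, Fortsch. Phys. \textbf{42}, 101 (1994).
\bibitem{Ji} X. Ji, Phys. Rev. D \textbf{55}, 7114 (1997).
\bibitem{Rad96} A. V. Radyushkin, Phys. Lett. B \textbf{380}, 417 (1996).
\bibitem{BGM} V. Braun, P. G\'ornicki, and L. Mankiewicz, Phys. Rev. D \textbf{51}, 6036 (1995).
\bibitem{Rad19} A. V. Radyushkin, Phys. Rev. D \textbf{100}, 116011 (2019).
\bibitem{HadStruc} H. Dutrieux \emph{et al.}, arXiv:2604.21476.
\bibitem{Edwards} R. G. Edwards, J. Karpie, C. Monahan, K. Orginos, A. Radyushkin, D. Richards, E. Romero, and S. Zafeiropoulos, arXiv:2608.23737.
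\bibitem{JiOs} X. Ji and J. Osborne, Phys. Rev. D \textbf{58}, 094018 (1998).
\bibitem{BMMS} V. M. Braun, A. N. Manashov, S. Moch, and J. Schoenleber, JHEP \textbf{09}, 117 (2020); Erratum: JHEP \textbf{02}, 115 (2022).
\bibitem{CJS} L.-B. Chen, Y. Ji, and B.-X. Shi, arXiv:2612.29866.
\bibitem{DI} M. Diehl and D. Yu. Ivanov, Eur. Phys. J. C \textbf{52}, 919 (2007).
\bibitem{DMMM} H. Dutrieux \emph{et al.}, arXiv:2410.13518.
\bibitem{PS} M. V. Polyakov and A. G. Shuvaev, arXiv:hep-ph/0207153.
\bibitem{KMP} K. Kumeri\v{c}ki, D. M\"uller, and K. Passek-Kumeri\v{c}ki, arXiv:0805.0152.
\bibitem{SS} K. M. Semenov-Tian-Shansky and P. Sznajder, arXiv:2312.09624.
\bibitem{ZJ} H.-C. Zhang and X. Ji, arXiv:2408.04133.
\bibitem{Timan} A. F. Timan, \emph{Theory of Approximation of Functions of a Real Variable} (Pergamon, 1963).
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (AMS, 1975).
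\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\bibitem{MR} C. A. Micchelli and T. J. Rivlin, in \emph{Optimal Estimation in Approximation Theory} (Plenum, 1977), p. 1.
\bibitem{BDM} D. Batenkov, L. Demanet, and H. N. Mhaskar, arXiv:1806.09749.
\bibitem{BHI} G. Bailas, S. Hashimoto, and T. Ishikawa, arXiv:2001.11779.
\bibitem{Rad99} A. V. Radyushkin, Phys. Lett. B \textbf{449}, 81 (1999).
\bibitem{PW} M. V. Polyakov and C. Weiss, Phys. Rev. D \textbf{60}, 114017 (1999).
\bibitem{Schoen} J. Schoenleber, arXiv:2209.09015.
\end{thebibliography}

\appendix
\section{Supplementary Materials}

\section{Noisy data on a finite window}

Let $h$ be admissible, with $|\cH|\le\varepsilon M$ on the window. By eq.~\eqref{master}, it is enough to show that $\int h\,\Pi_J$ is small. We distinguish two cases by means of a large constant $B$ that depends only on $\xi_0$.

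We use the following consequence of the Bernstein--Walsh inequality~\cite{Ransford} and Cauchy's estimate on the unit circle. A polynomial of degree $j$ that is bounded by 1 on $[-1,1]$ has coefficients of modulus at most $3^j$. If it is bounded by 1 on $[0,1]$, they are at most $6^j$.

\emph{Short windows, $n\ge BN$.} Expand $\cH(\nu,\xi'\nu)$ in $\nu$ through order $\lfloor n\rfloor$. Since $|\beta+\xi'\alpha|\le1$, the remainder is at most $2M(eN/n)^n$. Also $\varepsilon\le(N/n)^n$, and $\cH$ is odd in $\nu$. The Taylor polynomial is therefore bounded by $3M(eN/n)^n$ for $|\nu|\le N$, $|\xi'|\le\xi_0$.

By polynomiality, it has degree at most $n$ in $\xi'$ as well as in $\nu$. Its coefficients in the variables $\nu/N$ and $\xi'/\xi_0$ are thus at most $3M(9eN/n)^n$. For $j+l\le n/2$, this gives
\begin{align}
\Big|\int h\,\beta^j\alpha^l\Big|&\le\frac{j!\,l!}{N^{j+l}\xi_0^l}\,
3M\Big(\frac{9eN}n\Big)^n\nonumber\\
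&\le3M\Big(\frac{81e^2}{B\xi_0}\Big)^{n/2}.
\end{align}

Take $\Pi_J$ from eq.~\eqref{R1}, with $n/2$ in place of $n$. Equation~\eqref{R} still holds, since now $\delta\asymp n^{-2}$. On the square $|\beta|,|\alpha|\le1/2$ we have $|\Pi_J|\lesssim(J+1)^3$. The moduli of its coefficients therefore sum to $\lesssim(J+1)^3n^2\,18^{n/2}$. For large $B$,
\begin{equation}
\Big|\int h\,\Pi_J\Big|\lesssim M(J+1)^3\,2^{-n}\,.
\end{equation}
Combining this with eq.~\eqref{master}, we find for all $J$
\begin{equation}
|\fH[T_J]|\lesssim M(J+1)^{3+2s}\delta^s\Lambda(\delta)\,.
\label{TJ}
\end{equation}
The same inequality holds for vanishing moment data.

\emph{Long windows, $n<BN$.} Here we continue to imaginary Ioffe time. Since $r\pm\beta\ge0$, the function
\begin{equation}
\Psi(\zeta_1,\zeta_2)=\int h\,e^{-\zeta_1(r-\beta)/2-\zeta_2(r+\beta)/2}
\end{equation}
is entire and bounded by $2M$ for ${\rm Re}\,\zeta_{1,2}\ge0$. At $\zeta_1=i(\nu+\bar\nu)$ and $\zeta_2=-i(\nu-\bar\nu)$, its modulus is $|\cH(\nu,\bar\nu)|$. For every $0<\lambda\le N$, the window contains the square $(1-\xi_0)\lambda\le\nu\pm\bar\nu\le\lambda$.

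The two-constants theorem~\cite{Ransford} states the following. If an analytic function is bounded by 1 in a half-plane and by $\varepsilon$ on a boundary segment, then it is bounded by $\varepsilon^{\vartheta/\pi}$ at any point where the segment subtends the angle $\vartheta$. We apply it first in $\zeta_1$ and then in $\zeta_2$, at the points $\zeta_{1,2}=\lambda(1\pm\eta)$ with complex $|\eta|\le1/2$. The angles are bounded below and do not depend on $\lambda$. Hence $|\int h\,e^{-\lambda r+\eta\lambda\beta}|\le2M\varepsilon^\omega$, where $\omega>0$ depends only on $\xi_0$. Cauchy's estimate in $\eta$ gives
\begin{equation}
\frac{\lambda^j}{j!}\Big|\int h\,\beta^je^{-\lambda r}\Big|\le2^{j+1}M\varepsilon^\omega,
\quad0<\lambda\le N\,.
\label{lap}
\end{equation}

Fix $0<c\le1$ with $40^c\le e^{\omega/2}$, and put $\tau=N/n$. For $A(J+1)\le cn$, choose
\begin{equation}
R=e^{-\tau\varrho}f_m(1-e^{-\tau\varrho})^A,\quad
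m=\Big\lfloor\frac{cn}{A(J+1)}\Big\rfloor.
\end{equation}
The variable $u=1-e^{-\tau\varrho}$ satisfies $\varrho\,\partial_\sigma u\le u$ and $u\ge\tau\varrho/(1+\tau\varrho)$. By eq.~\eqref{f},
\begin{align}
R+\varrho|\partial_\sigma R|&\le(1+2A+\tau\varrho)\,e^{-\tau\varrho}f_m^{A-1}\nonumber\\
&\lesssim(1+m^2\tau\varrho)^{1-A}.
\end{align}
Since $m^2\tau\asymp nN/(J+1)^2\asymp1/\delta_J$, eq.~\eqref{R} holds.

Now $W=\sum_{0\le i\le cn}w_ie^{-i\tau\varrho}$ is a polynomial in $e^{-\tau\varrho}$ that is bounded by 1 on $[0,1]$, so $|w_i|\le6^{cn}$. For $j\le J$,
\begin{align}
\frac W{\varrho^{j+1}}&=\int_0^\infty d\lambda\,S_j(\lambda)\,e^{-\lambda\varrho}\,,\\
S_j(\lambda)&=\frac1{j!}\sum_{i\tau<\lambda}w_i\,(\lambda-i\tau)^j\,.
\end{align}
Because $W=O(\varrho^{J+1})$, the sums $\sum_iw_i\,i^l$ vanish for $l\le J$. Hence $S_j(\lambda)=0$ for $\lambda>N$. Writing $T_J(y)=\sum_jt_jy^j$, with $|t_j|\le3^J$, and using eq.~\eqref{k}, we get
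\begin{equation}
\int h\,\Pi_J=-2\sum_jt_j\int_0^N\!d\lambda\,k\,S_j\int h\,\beta^je^{-\lambda r}.
\end{equation}
We insert eq.~\eqref{lap}, $|S_j|\le(\lambda^j/j!)\sum_i|w_i|$ and $\int_0^Nd\lambda\,|k|\lesssim N^2$. Since $\varepsilon\le e^{-n}$, the result is
\begin{equation}
\Big|\int h\,\Pi_J\Big|\lesssim MN^2\,40^{cn}\varepsilon^\omega\le MN^2\varepsilon^{\omega/2}.
\end{equation}
In the present case $1/\delta\lesssim N^2$, so this is $\lesssim M\delta^s$ for large $K$. Thus eq.~\eqref{TJ} holds for $A(J+1)\le cn$.

By eq.~\eqref{triv}, the remaining terms contribute at most a constant times
\begin{equation}
M\sum_{A(J+1)>cn}|\Phi_J|(J+1)^2\,,
\label{tail}
\end{equation}
which is exponentially small in $n$. Equation~\eqref{n} gives $n\ge K\ln(2+N)/\ln(e+B)$, so this is also $\lesssim M\delta^s$ for large $K$. This completes the upper bound in eq.~\eqref{A}.

\section{The CFF at a fixed skewness}

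To remove the smearing, set $Z=(s+1)d^{-2}\ln(1/\delta)$ and
\begin{equation}
F(\zeta)=e^{Z[2id(\zeta-\xi)-(\zeta-\xi)^2]},\quad
\Phi(\zeta)=\frac{F(\zeta)-1}{\zeta-\xi}\,.
\end{equation}
We evaluate $\fH[\Phi]$ on the contour at distance $1/Z$ from the cut. On and outside this contour, eq.~\eqref{triv} gives $|\fH|\lesssim MZ^2$. The term $-1/(\zeta-\xi)$ does not contribute, because $\fH$ vanishes at infinity.

In the remaining term, we push the two pieces of the contour that lie inside the disc upward onto its boundary. The lower piece moves onto the analytic continuation of $\fH$. It crosses the pole at $\xi$ and yields $\fH(\xi)$.

Write $\zeta-\xi=v_1+iv_2$. On the circle, $\ln|F|=-Z[d^2+2v_2(d-v_2)]$. On the rest of the contour, $|v_2|\le1/Z$ and $v_1^2\ge d^2-Z^{-2}$. Thus $|F|\lesssim e^{-Zd^2}$ along the whole deformed contour, and
\begin{equation}
|\fH[\Phi]-\fH(\xi)|\lesssim MZ^2e^{-Zd^2}\lesssim M\delta^s\,.
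\end{equation}

Consider the ellipse with foci $\pm1$ whose semi-axes sum to $e^{1/Z}$. Inside it $|F'|\lesssim Z$, and hence $|\Phi|\lesssim Z$. The standard bound on Chebyshev coefficients~\cite{Timan} gives $|\Phi_J|\lesssim Ze^{-J/Z}$, so that
\begin{equation}
\sum_J|\Phi_J|(J+1)^{3+2s}\lesssim Z^{5+2s}\,.
\end{equation}
For long windows we also need the tail \eqref{tail}. A fixed ellipse gives $|\Phi_J|\le e^{O(Z)}2^{-J}$. Since $Z\lesssim\ln(2+N)$ in that case, the tail is again $\lesssim M\delta^s$ for large $K$. Summing eq.~\eqref{TJ} proves the upper bound in eq.~\eqref{B}. For moment data, the estimator is eq.~\eqref{est} with this $\Phi$.

\section{Double distributions hidden from the data}

Let $\bar n=\lfloor n\rfloor+1$ and $m=1+\lfloor\bar n/A\rfloor$. For $\gamma>0$ and $0\le v\le1$, define in terms of Jacobi polynomials
\begin{equation}
g_\gamma(v)=v^\gamma\,\frac{P^{(\gamma,0)}_{2\bar n}(1-2v)}{P^{(\gamma,0)}_{2\bar n}(1)}\,f_m(v)^A,
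\end{equation}
and set $g_\gamma=0$ for $v>1$. We need three properties of this function.

First, the ratio of Jacobi polynomials has modulus at most 1 (Theorem 7.32.1 of Ref.~\cite{Szego}). Hence
\begin{equation}
|g_\gamma|\le v^\gamma\,,\qquad|g_\gamma|\lesssim v^\gamma(1+n^2v)^{-A}\,.
\label{g1}
\end{equation}
Second, $f_m^A$ has degree at most $\bar n$, so orthogonality gives $\int dv\,g_\gamma v^i=0$ for integers $0\le i<\bar n$. Third, $(f_m^A-1)/v$ is a polynomial of degree less than $\bar n$, so the factor $f_m^A$ drops out of $\int dv\,g_\gamma/v$. Rodrigues' formula and $2\bar n$ integrations by parts then give
\begin{equation}
\int_0^1\frac{dv}v\,g_\gamma
=\frac{\Gamma(\gamma)\Gamma(\gamma+1)\,[(2\bar n)!]^2}{\Gamma(2\bar n+\gamma+1)^2}
\asymp n^{-2\gamma}.
\label{g3}
\end{equation}

Put $\ell=n/[2e(eN+n)]$, so that $\ell/n^2\asymp\delta$. Choose a real odd function $\chi(y)$ with $\int dy\,|\chi|\le1/2$ and $\int dy\,\chi\Phi\ne0$. For $r\le1$ we define
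\begin{equation}
h\,d\beta\,d\alpha=M\ell^s\,g_s(r/\ell)\,\chi(y)\,dr\,dy\,,
\end{equation}
and we extend $h$ evenly in $\alpha$. By eq.~\eqref{g1}, this DD is admissible, with $\int|h|\le M$ and $\int|h|\lesssim M\delta^{1+s}$.

Each half of $h$ has vanishing moments of order less than $\bar n$, since $\beta^jr^l=y^jr^{j+l}$. Its moment data therefore vanish. For window data, we expand the exponential around each corner and use $|\beta\nu-r\bar\nu|\le2N\ell$:
\begin{equation}
|\cH|\le M\,\frac{(2N\ell)^{\bar n}}{\bar n!}
\le M\Big(\frac{2eN\ell}n\Big)^n=\varepsilon M\,.
\label{hid}
\end{equation}

The half with $\alpha<0$ contributes $O(M\delta^{1+s})$ to $\fH[\Phi]$. For the other half, we rescale $\sigma$ by $r$ in eq.~\eqref{G}. Dominated convergence gives, uniformly in $y$ as $r\to0$,
\begin{equation}
G_\Phi=-\frac{2\Lambda(r)}r\,[\kappa_0\Phi(y)+o(1)]\,.
\end{equation}
By eq.~\eqref{g1}, $\ell^s|g_s(r/\ell)|\lesssim r^s(1+r/\delta)^{-A}$. Moreover, $\Lambda(r)/\Lambda(\delta)$ tends to 1 at fixed $r/\delta$ and is $\lesssim(1+|\ln(r/\delta)|)^p$. A second use of dominated convergence yields
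\begin{equation}
\frac{\fH[\Phi]}{M\Lambda(\delta)}=-2\kappa_0\,\ell^s\int\frac{dv}v\,g_s\int dy\,\chi\Phi+o(\delta^s)\,.
\end{equation}
With eq.~\eqref{g3}, this is the lower bound in eq.~\eqref{A}.

For eq.~\eqref{B}, take $\chi$ supported in $|y|\le\xi/4$. Then $\fH(\zeta)$ is analytic for $|\zeta|>\xi/4$ and is $o(M)$ on the disc, so the additional condition in (ii) holds. The same calculation with $\Phi=1/(\xi-y)$ gives the lower bound.

\section{Data at a single skewness}

Let $X=x-\xi$ and $\ell'=c'\ell$, where $c'$ is a small constant that depends on $\xi$. Define
\begin{equation}
\phi(X)=M\ell'^s\,{\rm sgn}(X)\,g_{s/2}(X^2/\ell'^2)\,.
\end{equation}
Then $|\phi|\le M|X|^s$ and $\int dX\,|\phi|\lesssim M(\ell/n)^{1+s}$. The moments of $\phi$ vanish through order $2\bar n$. By eq.~\eqref{g3},
\begin{equation}
\int\frac{dX}X\,\phi\asymp M(\ell/n)^s\asymp M(n+N)^{-s}\,.
\label{phi}
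\end{equation}
We must turn this profile into a DD with the correct symmetries.

A distribution on the half-line $y=y_0$ is specified by its density in $X=r(y_0-\xi)$. Its reflection $\beta\to-\beta$ lies at $X'=c(y_0)X$, where $c(y_0)=(\xi+y_0)/(\xi-y_0)$. Choose
\[
\xi/8\le y_1\le\xi/4\,,\qquad(3+\xi)/4\le y_2\le1\,,
\]
so that $c_1=c(y_1)>1$ and $c_2=c(y_2)<-1$. Let $U_i\phi(X)=\phi(X/c_i)/|c_i|$, and let $\phi_\pm$ be the restrictions of $\phi$ to $\pm X>0$.

On the half-line $y=y_1$, where $X<0$, place the density $\phi_-+U_2\phi_+$. On $y=y_2$, where $X>0$, place $(1-U_1)\phi_+$. After subtracting the reflections in $\beta$, the GPD at skewness $\xi$ is
\begin{multline}
(1-U_1)(\phi_-+U_2\phi_+)+(1-U_2)(1-U_1)\phi_+\\
=(1-U_1)\phi\,.
\label{prof}
\end{multline}
Adding the reflection in $\alpha$ produces the odd image of this profile near $x=-\xi$. Finally, averaging over $y_1$ and $y_2$ in their intervals makes the DD an integrable function.

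We choose $c'$ so small that the DD is supported in $1-|\alpha|\le\xi/4$, and the profile \eqref{prof} in $|X|\le\min(\ell,\xi/2)$. After multiplication by a small constant, the DD is admissible with $\int|h|\le M$, because $|\phi|\le M|X|^s$. Dilations preserve vanishing moments. The data on the ray $\bar\nu=\xi\nu$ therefore vanish within errors, as in eq.~\eqref{hid}.

At leading order, $\fH(\zeta)=2\int h/[r(y-\zeta)]$. The values of $y$ in the support stay away from the disc, so $\fH$ is analytic and $o(M)$ there. Since $\int dX\,U_1\phi/X=c_1^{-1}\int dX\,\phi/X$, its value at $\xi$ is, up to the constant just introduced,
\begin{equation}
\fH(\xi)=2\big\langle1-c_1^{-1}\big\rangle\int\frac{dX}X\,\phi+O\big(M(\ell/n)^{1+s}\big)\,.
\end{equation}
The brackets denote the average over $y_1$, which is positive, and the last term comes from the image near $x=-\xi$. Together with eq.~\eqref{phi}, this proves eq.~\eqref{Cc}.

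\end{document}
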